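\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PoC}{\mathrm{PoC}}
\newcommand{\Rank}{\mathrm{MMSRank}}

\title{\bf The Price of Connectivity in Graphical Chore and Cake Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a divisible resource that lies on the edges of a graph and must be split into connected pieces.
For chores, Bei and Suksompong conjectured that $n$ agents with arbitrary additive costs can always cover the graph so that each bears at most $2/(n+1)$ of her total cost, and they proved this for $n\le 5$.
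We prove the conjecture for every $n$, by a protocol that uses polynomially many queries.
We also find the optimal guarantee for every tree: it is $2/\max\{n+1,\,2n+2-L\}$, where $L$ is the number of leaves.
For goods with monotone valuations, we show that the number of extra parts needed for an ordinal maximin share guarantee is within a constant factor of the feedback vertex set number of the graph.
This closes a logarithmic gap left by Bei, Hummel, and Suksompong.
\end{abstract}

\section{Introduction}

Suppose that $n$ crews must share the work of clearing snow from a road network.
The crews may disagree about how hard each road is, and each of them wants a connected territory.
If the network is a single road, a moving knife ensures that no crew does more than $1/n$ of the work by its own estimate.
Junctions make this impossible.
When $n+1$ equally hard roads meet at one point, some crew must reach two of the far ends, and so it does $2/(n+1)$ of the work.

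This setting is known as \emph{graphical chore division}.
It was introduced by Bei and Suksompong~\cite{BS21} together with its counterpart for desirable resources, \emph{graphical cake cutting}.
For cakes, they showed that every agent can be guaranteed $1/(2n-1)$ of her total value on any connected graph, and that this is optimal.
For chores, they showed that the example above is the worst case when $n\le 5$, and conjectured that it is the worst case for all $n$.
To the best of our knowledge, the conjecture has remained open.

The difficulty comes from disagreement among the agents.
To hand out a chore one piece at a time, we need a piece that is cheap for its recipient and expensive for everyone else.
A branch of the network may be nearly free for two agents, in which case giving it to one of them does nothing for the other.
Enlarging it by a neighboring branch may make it far too expensive for both.
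Can such disagreement force a worse guarantee than identical costs do?
More broadly, which features of a graph determine how much fairness is lost to connectivity?

\subsection{Our Contributions}

Our results are listed in Table~\ref{tab:summary}.
In \textbf{Section~\ref{sec:chores}}, we prove the conjecture of Bei and Suksompong for any number of agents (Theorem~\ref{thm:main}).
We then determine the optimal guarantee for every tree and every $n$ (Theorem~\ref{thm:trees}).
In both cases the worst instances have identical costs, so disagreement carries no penalty.
The proof also applies when the edges are indivisible, where it gives each agent at most twice her unconstrained maximin share (Theorem~\ref{thm:indivisible}).

In \textbf{Section~\ref{sec:mms}}, we turn to cakes with monotone valuations.
Elkind et al.~\cite{ESS21} showed that every agent can receive her $1$-out-of-$(n+f)$ maximin share, where $f$ is the feedback vertex set number of the graph.
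The least number that can replace $f$ for all $n$ is denoted by $\Rank(G)$.
The best general lower bound on it was $\Omega(f/\log f)$, due to Bei, Hummel, and Suksompong~\cite{BHS26}.
We show that $\Rank(G)=\Theta(f)$ for all graphs (Theorem~\ref{thm:rank}).
We do not determine the best constant.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Setting & Earlier work & This paper\\ \hline\hline
Chores, any graph & $\frac{2}{n+1}$ for $n\le5$ & $\frac{2}{n+1}$ for all $n$ (tight)\\ \hline
Chores, tree with $L$ leaves & & $\frac{2}{\max\{n+1,\,2n+2-L\}}$ (tight)\\ \hline
Cakes, lower bound on $\Rank$ & $\Omega(f/\log f)$ & $f/433$ (upper bound: $f$)\\ \hline
\end{tabular}
\caption{Summary of results. For chores, each entry is a fraction of an agent's total cost.}
\label{tab:summary}
\end{table}

The main idea comes from the work of Bei, Igarashi, Lu, and Suksompong~\cite{BILS22} on the \emph{price of connectivity} for indivisible goods.
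In the proof of their Theorem~3.1, they pass to a spanning tree, walk toward the heavy side until they reach a vertex whose branches are all light, and then combine these branches.
Their walk is steered by one utility function and produces two parts.
We steer it by the \emph{order statistics} of $n$ cost functions.
The key observation is that, unless a cut of the tree already splits the instance into two smaller ones, one of its sides is light in a sense that involves all agents at once.
For cakes, we use their operation of merging connected subgraphs into single vertices, applied to the parts of a spanning tree, and then orient the merged graph at random.

\subsection{Related Work}

The closest papers are \cite{BS21} for chores and \cite{ESS21,BHS26} for maximin shares.
Envy-freeness for resources on the edges of a graph was studied by Igarashi and Zwicker~\cite{IZ24} and by Yuen and Suksompong~\cite{YS24}.
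In a parallel model due to Bouveret et al.~\cite{BCEIP17}, the items are indivisible and lie on the vertices; chores in that model are treated in \cite{BCL19,XQH23}.

Several of our ingredients are classical.
With identical costs, the bound $2/(n+1)$ follows by repeatedly cutting a subtree whose size is right up to a factor of two; see Wu et al.~\cite{WWKC07} for results of this kind.
Recursing on two groups of agents, chosen by sorting their values for one side of a cut, goes back to Even and Paz~\cite{EP84}.
In Section~\ref{sec:mms}, we extend a construction of \cite{BHS26}, in which the agents' partitions are shifted around disjoint cycles.
We combine it with an argument from Simonovits's proof~\cite{Sim67} of the Erd\H{o}s--P\'osa theorem~\cite{EP65}, and with counting in the style of Erd\H{o}s and Moon~\cite{EM65}.

\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a finite connected graph with at least one edge, where each edge is a copy of the unit interval.
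A \emph{piece} is a finite union of intervals from the edges.
A \emph{leaf} is a vertex of degree $1$, and a graph is \emph{subcubic} if all of its degrees are at most $3$.
The \emph{branches} of a tree at a vertex $z$ are the closures of the components left by deleting the point $z$.

The following model, from \cite{BS21}, is used until the end of Section~\ref{sec:chores}.
Each agent $i\in\{1,\dots,n\}$ has a \emph{cost function} $c_i$, which is a finite nonatomic measure on $G$.
A \emph{connected allocation} $(A_1,\dots,A_n)$ consists of closed connected pieces, possibly empty, that cover $G$ and pairwise share only finitely many points.
In particular, several territories may pass through the same junction.
For a piece $S$, we write
\[
c_{(1)}(S)\le c_{(2)}(S)\le\dots\le c_{(n)}(S)
\]
for the numbers $c_1(S),\dots,c_n(S)$ in sorted order.

Without connectivity, the best guarantee is a $1/n$ fraction of the total cost.
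In the spirit of \cite{BILS22}, we measure the loss relative to this benchmark.

\begin{definition}
The \emph{price of connectivity} of $G$ for $n$ agents is
\[
\PoC(G,n):=n\cdot\sup_{c_1,\dots,c_n}\ \inf_{(A_1,\dots,A_n)}\ \max_i c_i(A_i),
\]
where the cost functions satisfy $c_i(G)=1$ and the allocations are connected.
\end{definition}

Since every edge has to be covered, we cannot discard the edges outside a spanning tree.
We detach them instead.

\begin{definition}
An \emph{unfolding} of $G$ is a tree $T$ with a continuous map $\pi:T\to G$ such that each edge of $T$ is mapped either to a vertex or homeomorphically onto an edge, and each edge of $G$ is the image of exactly one edge of $T$.
Edges that are mapped to vertices are called \emph{auxiliary}.
\end{definition}

We transfer cost functions to $T$ by copying them on the non-auxiliary edges and giving the auxiliary edges cost $0$.

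\begin{lemma}
\label{lem:unfold}
Every connected graph has an unfolding, and any unfolding can be made subcubic without changing its number of leaves.
A connected allocation of an unfolding yields a connected allocation of $G$ with the same costs.
\end{lemma}

\begin{proof}
Fix a spanning tree of $G$.
Detach each remaining edge from one of its endpoints and let it end in a new leaf.
This gives an unfolding.
To make an unfolding subcubic, replace each vertex of degree $d\ge4$ by a path of $d-2$ vertices joined by auxiliary edges, and attach the $d$ old edges so that each new vertex has degree $3$.

Given a connected allocation of $T$, take the images of its pieces under $\pi$.
They are closed and connected, they cover $G$, and their costs are unchanged.
Every point of $G$ that is not a vertex has a single preimage, so two images share only finitely many points.
\end{proof}

\section{Chore Division}
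\label{sec:chores}

It is convenient to scale the costs so that each agent can bear a cost of $2$.
We say that a group of agents can \emph{cover} a tree if it has a connected allocation to them in which everyone has cost at most $2$.
A tree that consists of a single point can always be covered.

\subsection{Arbitrary Graphs}

We begin with our main result.

\begin{theorem}
\label{thm:main}
For every connected graph $G$, every $n\ge1$, and all cost functions, there is a connected allocation with
\[
c_i(A_i)\le \frac{2}{n+1}\cdot c_i(G)\qquad\text{for every agent } i.
\]
In particular, $\PoC(G,n)\le 2n/(n+1)$.
\end{theorem}

By Lemma~\ref{lem:unfold} and scaling, it is enough to prove the following statement.

\begin{proposition}
\label{prop:main}
Let $T$ be a subcubic tree.
If $c_i(T)\le n+1$ for each of $n$ agents, then these agents can cover $T$.
\end{proposition}

We need some terminology.
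Let $n\ge2$, and suppose that $c_i(T)\le n+1$ for all $i$.
A \emph{cut} of $T$ is a pair $(S,S')$ of closed connected pieces that cover $T$ and share exactly one point.
The cut is \emph{balanced} if for some $k\in\{1,\dots,n-1\}$,
\begin{equation}
\label{eq:balanced}
c_{(k)}(S)\le k+1\qquad\text{and}\qquad c_{(k+1)}(S)\ge k.
\end{equation}
A piece $S$ is \emph{light} if
\[
c_{(2)}(S)<1\qquad\text{and}\qquad c_{(n)}(S)<n-1.
\]
Thus a light piece costs less than $1$ for at least two agents, and less than $n-1$ for all agents.
The next lemma shows that every unbalanced cut has a light side.

\begin{lemma}
\label{lem:light}
Let $(S,S')$ be a cut that is not balanced.
If $c_{(2)}(S)<1$, then $S$ is light.
Otherwise, $S'$ is light.
\end{lemma}

\begin{proof}
Write $x_k:=c_{(k)}(S)$.
Since \eqref{eq:balanced} fails, for every $k\in\{1,\dots,n-1\}$ we have
\begin{equation}
\label{eq:either}
x_k>k+1\qquad\text{or}\qquad x_{k+1}<k.
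\end{equation}

Suppose first that $x_2<1$.
If $2\le k\le n-1$ and $x_k<k-1$, then the first alternative in \eqref{eq:either} fails, so $x_{k+1}<k$.
By induction, $x_n<n-1$, and $S$ is light.

Suppose now that $x_2\ge1$.
Then \eqref{eq:either} with $k=1$ gives $x_1>2$.
If $2\le k\le n-1$ and $x_{k-1}>k$, then $x_{k+1}>k$, so the second alternative fails and $x_k>k+1$.
By induction, $x_{n-1}>n$.
Hence $S$ costs more than $2$ for all agents and more than $n$ for at least two of them.
Since $c_i(S')\le n+1-c_i(S)$, the piece $S'$ is light.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $n$.
A single agent can take all of $T$, so let $n\ge2$.
Every closed connected piece of $T$ is again a subcubic tree, so the induction hypothesis applies to such pieces.

Suppose that some cut $(S,S')$ satisfies \eqref{eq:balanced}.
The $k$ agents who find $S$ cheapest have cost at most $k+1$ for it, so they can cover $S$.
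Each of the other $n-k$ agents has cost at least $k$ for $S$, and hence at most $(n-k)+1$ for $S'$.
These agents can cover $S'$, and we are done.

Assume from now on that no cut is balanced.
We claim that every edge $e=uv$ has an endpoint at which the branch containing $e$ is light.
For a point $x$ of $e$, let $S_x$ consist of the segment from $u$ to $x$ together with everything on the $u$-side of $e$.
Let $S'_x$ consist of the segment from $x$ to $v$ together with everything on the $v$-side.
Then $S'_u$ is the branch at $u$ containing $e$, and $S_v$ is the branch at $v$ containing $e$.
\begin{itemize}
\item If $c_{(2)}(S_u)\ge1$, then $S'_u$ is light by Lemma~\ref{lem:light}.
\item If $c_{(2)}(S_v)<1$, then $S_v$ is light by Lemma~\ref{lem:light}.
\item Otherwise, $c_{(2)}(S_u)<1\le c_{(2)}(S_v)$.
By continuity, $c_{(2)}(S_x)=1$ for some $x$.
The cut $(S_x,S'_x)$ then satisfies \eqref{eq:balanced} with $k=1$, a contradiction.
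\end{itemize}
This proves the claim.

Orient each edge toward such an endpoint.
Start at any vertex and follow outgoing edges for as long as possible.
Since $T$ is a finite tree, the walk stops at a vertex $z$ with no outgoing edge.
All branches at $z$ are light, and there are at most three of them.
\begin{itemize}
\item If there is one branch, give it to an agent for whom it costs less than $1$.
\item If there are two branches, give the first to an agent for whom it costs less than $1$.
The other $n-1$ agents have cost less than $n-1$ for the second, so they can cover it.
\item If there are three branches and $n=2$, then each branch costs less than $1$ for both agents.
Give two branches to one agent and the third to the other.
\item If there are three branches and $n\ge3$, give the first two branches to two different agents, each of whom has cost less than $1$ for her branch.
This is possible because each branch has at least two such agents.
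The remaining $n-2$ agents have cost less than $(n-2)+1$ for the third branch, so they can cover it.
\end{itemize}
In every case $T$ is covered.
\end{proof}

The proof gives a polynomial-time protocol in the Robertson--Webb model, in which an agent can be asked to evaluate an interval or to mark an interval of a given cost.
We first have every agent evaluate every edge.
A recursive call only needs to test the cuts $(S_u,S'_u)$ and $(S_v,S'_v)$ of each edge and, in the third case of the claim, to locate one point $x$.
To locate it, each agent marks the first point of $e$, if any, at which her cost for $S_x$ is at least $1$, and we take the $(n-1)$st mark from $u$.
Thus a call subdivides at most one edge and needs $O(n)$ new queries.
At most $n-1$ calls involve two or more agents, so the total number of queries is $O(n|E|+n^2)$.

\subsection{Trees}

We next show that graphs with few leaves allow better guarantees, and that for trees nothing else matters.

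\begin{theorem}
\label{thm:trees}
If $G$ has an unfolding with at most $L$ leaves, then for every $n\ge1$,
\[
\PoC(G,n)\le\frac{2n}{\max\{n+1,\ 2n+2-L\}}.
\]
If $G$ is a tree with exactly $L$ leaves, then equality holds.
\end{theorem}

The upper bound follows from Lemma~\ref{lem:unfold}, Proposition~\ref{prop:main}, and the next proposition.

\begin{proposition}
\label{prop:leaves}
Let $L\ge2$, and let $T$ be a subcubic tree with at most $L$ leaves.
If $c_i(T)\le 2n+2-L$ for each of $n$ agents, then these agents can cover $T$.
\end{proposition}

\begin{proof}
We use induction on $n$.
We may assume that $T$ is not a point and has exactly $L$ leaves, since lowering $L$ only raises the bound on the costs.
If $L\ge n+1$, then Proposition~\ref{prop:main} applies, so let $2\le L\le n$.
Suppress all vertices of degree $2$, and put $B:=2n+2-L$.

Suppose that an edge $e$ incident to a leaf has $c_{(2)}(e)\ge2$.
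By continuity, some segment $S$ of $e$ that ends at this leaf has $c_{(2)}(S)=2$.
Give $S$ to the agent who finds it cheapest.
The rest of the tree has at most $L$ leaves and costs at most $B-2=2(n-1)+2-L$ for each of the other agents, so they can cover it.

We may therefore assume that every edge incident to a leaf costs less than $2$ for at least two agents.
If $L=2$, then $T$ is a single edge, and one of these agents takes it.
So let $L\ge3$, which implies that $n\ge3$.
There is a vertex $v$ of degree $3$ that is joined to two leaves, say by edges $a$ and $b$.
Let $vu$ be the third edge at $v$.
For a point $x$ of this edge, let $S_x$ be the union of $a$, $b$, and the segment from $v$ to $x$.

\begin{itemize}
\item Case 1: $c_{(2)}(S_v)\ge3$.
At most one agent has cost less than $3$ for $S_v=a\cup b$.
If there is such an agent, she has cost less than $2$ for one of $a$ and $b$, and we give her that edge.
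If not, we give $a$ to any agent for whom it costs less than $2$.
We then give the other edge to a different agent for whom it costs less than $2$.
The rest of the tree has $L-1$ leaves, and each remaining agent has cost at most
\[
B-3=2(n-2)+2-(L-1)
\]
for it.
These $n-2$ agents can cover it by induction.

\item Case 2: $c_{(2)}(S_v)<3\le c_{(2)}(S_u)$.
Choose $x$ with $c_{(2)}(S_x)=3$.
By Proposition~\ref{prop:main}, the two agents who find $S_x$ cheapest can cover it.
The rest of the tree has at most $L-1$ leaves and costs at most $B-3$ for the other agents, so we finish as in Case~1.

\item Case 3: $c_{(2)}(S_u)<3$.
By Proposition~\ref{prop:main}, the two agents who find $S_u$ cheapest can cover it.
If $u$ is a leaf, then $S_u=T$ and we are done.
Otherwise, $u$ has degree $3$, and the rest of the tree has $L-2\ge2$ leaves.

If some agent has cost at most $2$ for $S_u$, she takes it alone.
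The other $n-1$ agents have cost at most $B=2(n-1)+2-(L-2)$ for the rest.
If there is no such agent, the two cheapest agents cover $S_u$.
The other $n-2$ agents then have cost at most $B-2=2(n-2)+2-(L-2)$ for the rest.
Either way, the induction hypothesis applies.
\end{itemize}
These cases are exhaustive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
It remains to prove the lower bound for a tree with $L$ leaves.
Let $\ell:=\min\{L,n+1\}$ and $r:=n+1-\ell$.
Choose $\ell$ leaves and pairwise disjoint short segments $I_1,\dots,I_\ell$ that end at them.
Give all agents the same cost function: $I_1$ costs $2r+1$, each other segment costs $1$, the cost is uniform within each segment, and everything else is free.
The total cost is
\[
2r+\ell=2n+2-\ell=\max\{n+1,\ 2n+2-L\}.
\]

Mark the leaves of $I_2,\dots,I_\ell$.
In $I_1$, mark the points whose cost from the leaf is $0,2,\dots,2r$.
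This gives $(\ell-1)+(r+1)=n+1$ marks.
The path between two marks in $I_1$ costs at least $2$.
The path between marks in different segments costs at least $1$ within each of the two segments.
In any connected allocation, some agent receives two marks and the path between them, so her cost is at least $2$.
Dividing by the total cost gives the bound.
\end{proof}

In particular, Theorem~\ref{thm:main} is tight for every tree with at least $n+1$ leaves.
For a fixed graph, on the other hand, the price tends to $1$ as $n$ grows.

\begin{corollary}
If $G$ has at most $q$ vertices of odd degree, where $q\ge2$, then
\[
\PoC(G,n)\le \frac{2n}{\max\{n+1,\ 2n+2-q\}}.
\]
\end{corollary}

\begin{proof}
By Euler's theorem, the edges of $G$ can be partitioned into at most $q/2$ trails.
Since $G$ is connected, we can order the trails so that each one after the first shares a vertex with an earlier one.
Open each trail into a path, and glue it to an earlier path at one such vertex.
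The result is an unfolding with at most $q$ leaves.
\end{proof}

\subsection{Indivisible Chores}

Suppose now that each edge must go to a single agent, and that each agent's edges must form a connected subgraph.
The \emph{unconstrained maximin share} of agent $i$ is the least possible cost, according to $c_i$, of the most expensive part in an arbitrary partition of $E$ into $n$ parts.

\begin{theorem}
\label{thm:indivisible}
For every connected graph and all additive costs, one can compute in polynomial time a connected allocation of whole edges in which each agent $i$ has cost at most
\[
2\max\Big\{\frac{c_i(G)}{n+1},\ \max_{e\in E}c_i(e)\Big\}.
\]
This is at most twice her unconstrained maximin share, and no smaller factor works for all $n$.
\end{theorem}

\begin{proof}
An agent with total cost $0$ can take everything, so assume that there is no such agent.
Divide $c_i$ by the maximum in the statement.
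Each agent now has total cost at most $n+1$, and cost at most $1$ for each edge.
The second property is inherited by unfoldings and their subtrees.

Repeat the proof of Proposition~\ref{prop:main}, allowing cuts only at vertices.
Divisibility was used only in the case $c_{(2)}(S_u)<1\le c_{(2)}(S_v)$.
In that case we now have $c_{(1)}(S_v)\le c_{(1)}(S_u)+1<2$, so the cut $(S_v,S'_v)$ is itself balanced with $k=1$.
The rest of the proof is unchanged.

The unconstrained maximin share is at least $c_i(G)/n$ and at least the cost of any edge, which gives the factor $2$.
For tightness, join $n+1$ paths of $n$ unit-cost edges at a common endpoint.
The unconstrained maximin share is $n+1$.
Some agent receives two of the $n+1$ outermost edges, and hence has cost at least $2n$.
\end{proof}

\section{Maximin Share Fairness}
\label{sec:mms}

We now let the graph represent a cake and adopt the model of \cite{ESS21,BHS26}.
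The graph is simple.
Each agent has a nonnegative, monotone, and continuous valuation on connected pieces, which need not be additive.
An allocation gives the agents pairwise disjoint connected pieces; points may not be shared, and some cake may be left over.
An agent's \emph{$1$-out-of-$k$ maximin share} is the supremum, over all collections of $k$ disjoint connected pieces, of her value for the worst piece.

\begin{definition}[\cite{BHS26}]
$\Rank(G)$ is the least integer $d\ge0$ such that, for every $n$ and all valuations, some allocation gives each agent at least her $1$-out-of-$(n+d)$ maximin share.
\end{definition}

Let $f(G)$ be the least number of vertices whose deletion destroys all cycles of $G$, and let $\nu(G)$ be the largest number of vertex-disjoint cycles.

\begin{proposition}[\cite{ESS21,BHS26}]
\label{prop:known}
For every graph $G$, we have $\nu(G)\le\Rank(G)\le f(G)$.
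\end{proposition}

The Erd\H{o}s--P\'osa theorem implies that these bounds are within a factor $O(\log f(G))$ of each other.
This factor is attained by cubic graphs of logarithmic girth, so disjoint cycles alone cannot give a better lower bound.
We show that the upper bound always has the right order.

\begin{theorem}
\label{thm:rank}
For every graph $G$, we have $f(G)/433\le\Rank(G)\le f(G)$.
\end{theorem}

To prove the theorem, we replace disjoint cycles by directed cycles that may overlap.
Consider vertex-disjoint subtrees $R_1,\dots,R_k$ of $G$, together with a set of \emph{links}.
A link is a path, possibly closed, whose ends lie in the subtrees.
The interiors of the links, viewed as subsets of the cake, must be disjoint from each other and from the subtrees, and each subtree must meet some link.
Merging each subtree into one node gives a multigraph $Q$ whose edges are the links; it may have loops.
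We call $Q$ a \emph{merged graph} of $G$.

\begin{lemma}
\label{lem:orient}
In any orientation of a merged graph of $G$, all directed cycles can be destroyed by deleting at most $\Rank(G)$ nodes.
\end{lemma}

\begin{proof}
Let $\tau$ be the least number of nodes whose deletion destroys all directed cycles, and assume that $\tau\ge1$.
Subdivide each arc once to obtain a digraph $D$, which has a node for each subtree and for each link.
The least number of deletions is still $\tau$, since deleting a link node can be replaced by deleting the tail of that link.
Let $K$ be the number of nodes of $D$, and take $n:=K-\tau+1$ agents.

Parametrize each link by $[0,1]$ from tail to head, and fix numbers $0<s_1<\dots<s_n<1/3$.
For each agent $i$ and each node $a$ of $D$, define a connected piece $P_{i,a}$ as follows.
If $a$ is a link, then $P_{i,a}$ is its interval $(1/3+s_i,\,2/3+s_i)$.
If $a$ is a subtree, then $P_{i,a}$ consists of the subtree, the interval $[0,\,1/3+s_i)$ of each outgoing link, and the interval $(2/3+s_i,\,1]$ of each incoming link.
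For each $i$, these $K$ pieces are disjoint.
Moreover:
\begin{enumerate}
\item[(a)] for all agents $i,j$ and every node $a$, the pieces $P_{i,a}$ and $P_{j,a}$ overlap in positive length;
\item[(b)] if $a\to b$ is an arc of $D$ and $i>j$, then $P_{i,a}$ and $P_{j,b}$ overlap in positive length.
\end{enumerate}
Give agent $i$ the monotone continuous valuation
\[
v_i(X):=\max_a\frac{\mathrm{length}(X\cap P_{i,a})}{\mathrm{length}(P_{i,a})}.
\]
Her $1$-out-of-$K'$ maximin share is $1$ for every $K'\le K$.

Suppose that $\Rank(G)\le\tau-1$.
Then $n+\Rank(G)\le K$, so some allocation gives every agent value $1$.
Each agent $i$ thus receives some piece $P_{i,a(i)}$, up to a set of length zero.
By (a), the nodes $a(1),\dots,a(n)$ are distinct.
By (b), every arc $a(i)\to a(j)$ has $i<j$, so these nodes induce an acyclic subgraph of $D$.
Deleting the other $K-n=\tau-1$ nodes therefore destroys all directed cycles, a contradiction.
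\end{proof}

The next lemma is part of Simonovits's argument~\cite{Sim67}; see also \cite[Section~2.3]{Die17}.
We include its proof for completeness.

\begin{lemma}
\label{lem:cubic}
Let $H$ be an inclusion-maximal subgraph of $G$ in which every vertex has degree $2$ or $3$, and let $W$ be its set of vertices of degree $3$.
Then $f(G)\le|W|+\nu(G)$.
\end{lemma}

\begin{proof}
Maximality has two consequences.
First, every cycle of $G$ meets $H$.
Second, no two distinct vertices of $V(H)\setminus W$ are joined by a path whose edges and interior vertices lie outside $H$.

Let $Z$ be the set of vertices $z\in V(H)\setminus W$ for which some cycle $C_z$ meets $H$ only in $z$.
By the second consequence, the cycles $C_z$ are pairwise disjoint.
Let $\mathcal D$ be the set of components of $H$ that are cycles and avoid $Z$.
These are disjoint from the cycles $C_z$, so $|Z|+|\mathcal D|\le\nu(G)$.

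A cycle that avoids $W\cup Z$ meets $H$ in at least two vertices.
By the second consequence, it lies in $H$, and so it belongs to $\mathcal D$.
Hence deleting $W$, $Z$, and one vertex from each member of $\mathcal D$ destroys all cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $d:=\Rank(G)$, take $H$ and $W$ as in Lemma~\ref{lem:cubic}, and put $w:=|W|$.
By Proposition~\ref{prop:known}, we have $f(G)\le w+d$, so it suffices to show that $w\le432d$.
Assume that $w>0$.
Discard the components of $H$ that are cycles, and suppress the vertices of degree $2$.
This gives a cubic multigraph $H^*$ with $w$ vertices and $3w/2$ edges.
Each of its components contains a cycle, so it has at most $\nu(G)\le d$ components.

In each component, choose a spanning tree and root it at a leaf, so that every vertex has at most two children.
As long as the tree has more than $46$ vertices, walk down to a lowest vertex whose subtree has at least $16$ vertices, and detach this subtree.
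It has at most $31$ vertices, so at least $16$ vertices remain.
The process partitions $W$ into $k$ subtrees with at most $46$ vertices each.
Every subtree that does not span a whole component has at least $16$ vertices, so
\begin{equation}
\label{eq:k}
k\le w/16+d.
\end{equation}

These subtrees correspond to disjoint subtrees of $G$.
Taking all other edges of $H^*$ as links, we obtain a merged graph $Q$ with $k$ nodes and
\[
t:=3w/2-(w-k)=w/2+k
\]
edges.
A subtree with $p$ vertices becomes a node of degree $3p-2(p-1)=p+2\le48$, where loops count twice.

Orient the edges of $Q$ independently and uniformly at random.
Fix a set $X$ of at most $d$ nodes.
The multigraph $Q-X$ has at least $t-48d$ edges.
If it has a loop, then it has no acyclic orientation.
Otherwise, each of its acyclic orientations is determined by the outdegrees.
Indeed, if two different orientations have the same outdegrees, then the arcs of the first that are reversed in the second have equal indegree and outdegree at every node, so they contain a directed cycle.
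Hence $Q-X$ has at most $49^k$ acyclic orientations, and it is acyclic with probability at most $49^k\,2^{48d-t}$.

By Lemma~\ref{lem:orient}, every orientation makes $Q-X$ acyclic for some such $X$.
There are at most $2^k$ choices of $X$, so
\[
1\le 98^k\,2^{48d-t}\le 2^{7k+48d-t}.
\]
Thus $t\le7k+48d$.
Together with \eqref{eq:k}, this gives
\[
w/2\le 6k+48d\le 3w/8+54d,
\]
that is, $w\le432d$.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the optimal guarantee for dividing a graphical chore among $n$ agents is $2/(n+1)$, as conjectured by Bei and Suksompong, and we have determined the price of connectivity of every tree.
For cakes with monotone valuations, the feedback vertex set number determines the best ordinal maximin share guarantee up to a constant factor.

Our formula for chores need not be exact on graphs with cycles, since an allocation need not commit to one unfolding in advance.
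It would be interesting to find the optimal guarantee for bridgeless graphs, and to learn whether identical costs are the worst case on every graph.
For cakes, we made no attempt to optimize the constant in Theorem~\ref{thm:rank}, and our argument does not decide whether $\Rank(G)=f(G)$ always holds.

\begin{thebibliography}{99}

\bibitem{BHS26}
X.~Bei, H.~Hummel, and W.~Suksompong.
Ordinal maximin guarantees in graphical cake cutting.
arXiv:2612.14111, 2026.

\bibitem{BILS22}
X.~Bei, A.~Igarashi, X.~Lu, and W.~Suksompong.
The price of connectivity in fair division.
\emph{SIAM Journal on Discrete Mathematics}, 2022. arXiv:1908.05433.

\bibitem{BS21}
X.~Bei and W.~Suksompong.
Dividing a graphical cake.
In \emph{Proceedings of AAAI}, 2021.
Journal version with E.~Elkind and E.~Segal-Halevi in \emph{SIAM Journal on Discrete Mathematics}, 2025.

\bibitem{BCEIP17}
S.~Bouveret, K.~Cechl\'arov\'a, E.~Elkind, A.~Igarashi, and D.~Peters.
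Fair division of a graph.
In \emph{Proceedings of IJCAI}, 2017.

\bibitem{BCL19}
S.~Bouveret, K.~Cechl\'arov\'a, and J.~Lesca.
Chore division on a graph.
\emph{Autonomous Agents and Multi-Agent Systems}, 2019.

\bibitem{Die17}
R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{ESS21}
E.~Elkind, E.~Segal-Halevi, and W.~Suksompong.
Graphical cake cutting via maximin share.
In \emph{Proceedings of IJCAI}, 2021.

\bibitem{EM65}
P.~Erd\H{o}s and J.~W. Moon.
On sets of consistent arcs in a tournament.
\emph{Canadian Mathematical Bulletin}, 1965.

\bibitem{EP65}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canadian Journal of Mathematics}, 1965.

\bibitem{EP84}
S.~Even and A.~Paz.
A note on cake cutting.
\emph{Discrete Applied Mathematics}, 1984.

\bibitem{IZ24}
A.~Igarashi and W.~S. Zwicker.
Fair division of graphs and of tangled cakes.
\emph{Mathematical Programming}, 2024.

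\bibitem{Sim67}
M.~Simonovits.
A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 1967.

\bibitem{WWKC07}
B.~Y. Wu, H.-L. Wang, S.~T. Kuan, and K.-M. Chao.
On the uniform edge-partition of a tree.
\emph{Discrete Applied Mathematics}, 2007.

\bibitem{XQH23}
M.~Xiao, G.~Qiu, and S.~Huang.
MMS allocations of chores with connectivity constraints: New methods and new results.
arXiv:2302.13224, 2023.

\bibitem{YS24}
S.~M. Yuen and W.~Suksompong.
Approximate envy-freeness in graphical cake cutting.
\emph{Discrete Applied Mathematics}, 2024.

\end{thebibliography}

\end{document}
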